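# Extremal representations for the separating Noether number of finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex separating Noether number of every finite abelian group is now known. We study the inverse problem: which representations, or equivalently which zero-sum sequences, attain it? We solve this problem for all groups of rank two, for all groups $C_n^r$, and for all groups of rank $r$ whose order has no prime factor $\le r+1$. In rank two we classify all representations whose separating degree exceeds the exponent of the group. We also determine the separating Noether number over $\mathbb R$ for all groups of rank two and for all groups with even invariant factors.

## 1. Known results and new results

Throughout, $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $r\ge2$ and $1<n_r\mid\dots\mid n_1$. Put $n_j=1$ for $j>r$, let $p_0$ be the least prime factor of $n_r$, and set
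$$s=\lceil r/2\rceil,\qquad \sigma=n_1+\dots+n_s,\qquad N=n_{\lfloor r/2\rfloor+1}.$$
Let $\beta_{\rm sep}(G,V)$ be the least $d$ such that the invariants of degree at most $d$ separate the orbits in $V$. Its maximum over complex representations is $\beta_{\rm sep}(G)$, and its maximum over real representations is $\beta^{\mathbb R}_{\rm sep}(G)$.

A complex representation $V$ with weights $g_1,\dots,g_k\in\widehat G\cong G$ has the relation lattice
$$L=\Big\{x\in\mathbb Z^k:\sum x_ig_i=0\Big\}.$$
The nonnegative vectors $x\in L$ are the zero-sum sequences, and $|x|=\sum x_i$ is the length. Such a vector is a *separating atom* (a group atom in [S1]) if it is not an integer combination of shorter ones. Let $\gamma(V)$ be the largest length of a separating atom. Equivalently, $\gamma(V)$ is the least $d$ such that the nonnegative vectors of length at most $d$ generate $L$. Domokos [D1] showed that
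$$\beta_{\rm sep}(G,V)=\max\{\gamma(U):U\subseteq V\text{ a subrepresentation},\ \dim U\le r+1\}.\tag{1}$$

### Previous results

Schefler [S1] proved that $\beta_{\rm sep}(C_{\ell n}\oplus C_n)=\ell n+n/p_0$. After work of Schefler [S2] and of Schefler, Zhao and Zhong [SZZ1, SZZ2], Huang [H] proved for all $G$ that $\beta_{\rm sep}(G)$ equals $\sigma$ for odd $r$ and $\sigma+N/p_0$ for even $r$.

For the inverse problem, the results I know of give only necessary conditions.

- In rank two, the three elements supporting an extremal atom have orders $\ell n,\ell n,n$, and none is a multiple of another. This is presented in [SZZ2] as a step towards a full characterization.
- In any rank, an extremal atom over at most $r+1$ elements uses exactly $r+1$ elements [H].

Over $\mathbb R$, the value is known for $C_p$ [BGHR] and for $C_3\oplus C_3$ [D2]. Domokos [D2] notes that only sporadic exact values are available and asks for this gap to be filled.

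### New results

Call $V$ **long** if $\dim V\le r+1$ and either $r$ is odd and $\gamma(V)\ge\sigma$, or $r$ is even and $\gamma(V)>\sigma$. By (1), a classification of the long representations determines every representation attaining $\beta_{\rm sep}(G)$. We begin with a refinement of Huang's theorem.

**Theorem 1.** *A long representation $V$ has dimension $r+1$. If $r$ is odd, long representations exist and have $\gamma(V)=\sigma$. If $r$ is even, then*
$$\gamma(V)=\sigma+e,\qquad e=\gcd\big(N,\ |x|:x\in L\big),$$
*and the separating atoms longer than $\sigma$ are exactly the nonnegative $x\in L$ with $|x|=\sigma+e$. The values of $e$ that occur are exactly the divisors of $N$ with $\gcd(N/e,n_r)>1$.*

The main results are Theorems 2–5. A representation that is not faithful is handled by replacing $G$ with its image $G_V\subset GL(V)$.

**Theorem 2 (rank two).** *Let $G=C_{\ell n}\oplus C_n$ and $\Lambda=\{x\in n\mathbb Z^3:\ell n\mid x_1+x_2\}$. A faithful three-dimensional $V$ has $\gamma(V)>\ell n$ if and only if, after renumbering the weights, $L=\Lambda+\mathbb Za$ with $a$ of one of the following types.*

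- **(S)** $a=(u,-u,e)$, *where* $e>0$, $e\mid n$, $\gcd(u,e)=1$ *and* $n\nmid ue$.
- **(T)** $\ell=2$, $n\ge4$ *is even, and* $a=(1,1-n,-1)$.
- **(E)** $\ell=1$, *and $a$ is obtained by deleting one entry from a quadruple in the table.*

| $n$ | quadruple | $p$ |
|---|---|---|
| multiple of 4 | $(1,\ 1+n/2,\ -2,\ n/2)$ | 2 |
| multiple of 8 | $(1,\ 1+n/2,\ 2+n/2,\ -4)$ | 2 |
| multiple of 9 | $(1,\ 1+n/3,\ 1+2n/3,\ -3)$ | 3 |
| 14 | $(1,7,9,11)$ | 2 |
| 28 | $(1,15,18,22)$ | 2 |
| 30 | $(1,17,19,23)$ | 2 |
| 24 | $(1,11,17,19)$ | 3 |
| 20 | $(1,9,13,17)$ | 5 |

*All these lattices occur, and $\gamma(V)=\ell n+\gcd(n,a_1+a_2+a_3)$.* (The last column is used in the proof.)

**Corollary (the inverse problem in rank two).** *Three elements of $C_{\ell n}\oplus C_n$ support a separating atom of length $\ell n+n/p_0$ if and only if, after renumbering, their relation lattice is $\Lambda+\mathbb Za$ with one of the following:*

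1. *$a=(u,-u,n/p_0)$ and $\gcd(u,n)=1$;*
2. *$\ell=1$, $4\mid n$ and $a=(1,1+n/2,-2)$;*
3. *$\ell=1$, $n=9$ and $a=(1,4,7)$;*
4. *$\ell=1$, $n=14$ and $a=(1,9,11)$.*

*In these cases every zero-sum sequence of that length over the three elements is a separating atom.*

Let $R_V\le G_V$ be the subgroup generated by the pseudo-reflections. Call $V$ **standard** if $\dim V=r+1$, the group $G_V/R_V$ has rank $r$, and after renumbering
$$n_j\mid x_{2j-1}+x_{2j}\qquad(x\in L,\ 1\le j\le s).\tag{2}$$
Condition (2) says that $G_V$ contains $C_{n_1}\times\dots\times C_{n_s}$ acting by scalars on $s$ coordinate planes.

**Theorem 3 (arbitrary rank).** *Every standard representation is long. The converse holds if every prime factor of $|G|$ exceeds $r+1$. More generally, it holds when both of the following conditions are satisfied.*

- **(H1)** *All prime factors of $N$ exceed $r+1$, or all prime factors of $n_r$ exceed $r+3$.*
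- **(H2)** *For $j\le r/2$, the ratio $n_j/n_{j+1}$ is $1$ or at least $r$.*

*The threshold $r+1$ is sharp: for each prime $p\le r+1$, some $p$-group of rank $r$ has a nonstandard long representation attaining its separating Noether number.*

**Theorem 4 (all groups $C_n^r$).** *Let $V$ be a faithful $(r+1)$-dimensional representation of $C_n^r$, so that $L=n\mathbb Z^{r+1}+\mathbb Za$ for some $a$. Put $\alpha_i=a_i/n\in\mathbb Q/\mathbb Z$, and for even $r$ append $\alpha_0=-\sum\alpha_i$. Then $V$ is long if and only if there exist a prime $p$ dividing the order of every $\alpha_i$ and an odd, finitely supported function $w:\mathbb Q/\mathbb Z\to\mathbb Z$ such that*
$$\#\{i:\alpha_i=\theta\}-\#\{i:\alpha_i=-\theta\}=w(p\theta)-w(\theta)\qquad\text{for all }\theta.\tag{3}$$

**Theorem 5 (real representations).** *Let $b(G)$ be the largest of $n_1$ and the numbers*
$$\tfrac12(n_1+\dots+n_j)+n_{j+1}\qquad(1\le j\le r,\ \ n_j/n_{j+1}\text{ even}).$$
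*Then*
$$b(G)\le\beta^{\mathbb R}_{\rm sep}(G)\le\max\big\{b(G),\lceil(n_1+\dots+n_r)/2\rceil\big\}.$$
*Hence $\beta^{\mathbb R}_{\rm sep}(G)=b(G)$ if $n_r$ is even or $n_1\ge n_2+\dots+n_r$. In particular,*
$$\beta^{\mathbb R}_{\rm sep}(C_{\ell n}\oplus C_n)=\begin{cases}n+1&\text{if }\ell=1\text{ and }n\text{ is even},\\ \ell n&\text{otherwise.}\end{cases}$$

**Sources of ideas.** Reducing modulo $N$ and comparing $x$ with $-x$ come from [S2, SZZ1]. Huang [H] introduced the use of the diameter theorem of Klopsch and Lev [KL]. The use of Bernoulli functions and Dirichlet $L$-values is modelled on the terminal lemma of Morrison and Stevens [MS]. The three infinite families in the table also occur in the theory of Hodge classes on Fermat surfaces [AS]. The only non-elementary fact used to prove Theorems 1–5 is Dirichlet's theorem that $L(1,\psi)\ne0$ for a nonprincipal character $\psi$.

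## 2. Preliminaries

The *faces* of $L$ are the subgroups $L\cap\{x_i=0\}$. For $k\ge2$, call $L$ *essential* if its faces generate a proper subgroup. This is Property (P) of [SZZ2]. Put $\delta_i=\gcd\{x_i:x\in L\}$.

**Lemma 2.1.** *$L$ is essential if and only if $G_V/R_V$ has rank $k-1$. If a subgroup $M\subset L$ of prime index $p$ contains all faces, then $M=\{x\in L:p\delta_i\mid x_i\}$ for each $i$, and $p\mid n_{k-1}$. In particular $k\le r+1$.*

*Proof.* The group $G_V$ is the annihilator of $L$ in $(\mathbb C^*)^k$, and $R_V$ is the product of the groups of $\delta_i$-th roots of unity. So the dual of $G_V/R_V$ is $(\bigoplus\delta_i\mathbb Z)/L$, which embeds in $\widehat G$.

The $p$-rank of this group is $k$ minus the dimension of the span of the $k$ nonzero functionals $x\mapsto x_i/\delta_i\bmod p$ on $L$. It is therefore at most $k-1$, with equality exactly when these functionals have the same kernel. Since $L$ modulo its $i$-th face is infinite cyclic, the kernel of the $i$-th functional is the only subgroup of index $p$ containing that face. All the assertions follow. ∎

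**Minimal witnesses.** We recall the proof of (1), because it is needed in Section 6. Let $v,v'$ lie in different orbits. Choose a minimal set $y_1,\dots,y_k$ of eigen-coordinates such that the corresponding projections of $v,v'$ still lie in different orbits.

If $k=1$, then $y_1^{\operatorname{ord}g_1}$ separates the points. If $k\ge2$, minimality gives $|y_i(v)|=|y_i(v')|\ne0$, and
$$\tau(x)=\prod_i\big(y_i(v')/y_i(v)\big)^{x_i}$$
is a nontrivial character of $L$ that is trivial on every face. So $L$ is essential and $k\le r+1$. Any nonnegative $x\in L$ with $\tau(x)\neq1$ gives a separating monomial. This proves "$\le$" in (1). The reverse inequality holds because every character of $L$ extends to $\mathbb Z^k$, and so has the form $\tau$ for some pair of points.

Next, let $H$ be a finite abelian group with invariant factors $1<\ell_t\mid\dots\mid\ell_1$. Put $\ell_j=1$ for $j>t$ and $D=\sum(\ell_j-1)$. For $h_1,\dots,h_k\in H$, define the *indices*
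$$d_i=[\langle h_1,\dots,h_i\rangle:\langle h_1,\dots,h_{i-1}\rangle].$$

**Lemma 2.2.** *(i) The product of any $j$ of the $d_i$ divides $\ell_1\cdots\ell_j$.*

*(ii) Any positive integers $d_1,\dots,d_k$ with property (i) satisfy $\sum d_i\le\ell_1+\dots+\ell_k$. Equality holds only if they are a permutation of $\ell_1,\dots,\ell_k$.*

*Proof.* Let $H'=\langle h_1,\dots,h_k\rangle$. Taking $m$-torsion is left exact, so $|H'[m]|$ divides $\prod\gcd(d_i,m)$. Hence
$$\prod_i d_i/\gcd(d_i,m)\quad\text{divides}\quad|mH'|.\tag{4}$$
A product of $j$ indices therefore divides $m^j|mH|$. For $m=\ell_j$ this number is $\ell_1\cdots\ell_j$, which proves (i).

For (ii), sort the $d_j$ in decreasing order. We have $\ell_j-d_j\ge d_j\log(\ell_j/d_j)$, with equality only if $\ell_j=d_j$. The partial sums of the numbers $\log(\ell_j/d_j)$ are nonnegative. Abel summation gives $\sum d_j\log(\ell_j/d_j)\ge0$. ∎

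For $z\in H'$, let $\rho(z)$ be the least number of summands $h_i$, with repetition allowed, whose sum is $z$. The next lemma is essentially contained in [D1] and [KL].

**Lemma 2.3.** *We have $\rho\le D$, and the relations among the $h_i$ are generated by nonnegative vectors of length at most $D+1$.*

*Suppose $\rho(\omega)=D$. Then the nonzero $h_i$ take exactly $t$ values $f_1,\dots,f_t$, which can be ordered so that:*

1. *every element of $H$ is uniquely $\sum a_jf_j$ with $0\le a_j<\ell_j$, and $\omega=\sum(\ell_j-1)f_j$ is the only element with $\rho=D$;*
2. *each $\ell_jf_j$ equals $0$ or $\ell_jf_i$ for some $i$ with $\ell_i>\ell_j$;*
3. *all coefficients of every relation among the $f_j$ are divisible by $\ell_t$.*

*Proof.* Each element of $H'$ is uniquely $\sum a_ih_i$ with $0\le a_i<d_i$, and $\sum(d_i-1)\le D$ by Lemma 2.2. Expanding the elements $-d_ih_i$ in this way gives a triangular basis of the relations. This proves the first two assertions.

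Suppose $\rho(\omega)=D$. By Lemma 2.2, for *every* ordering of the $h_i$ the indices exceeding $1$ are a permutation of $\ell_1,\dots,\ell_t$. In particular $H'=H$.

Assume that $f_1,\dots,f_{j-1}$ have been chosen among the $h_i$, with indices $\ell_1,\dots,\ell_{j-1}$. Let $H_{j-1}$ be the subgroup they generate. The order of each $h_i$ in $H/H_{j-1}$ is one of $\ell_j,\dots,\ell_t,1$, so the largest of these orders is the exponent of $H/H_{j-1}$. That exponent is divisible by $\ell_j$, since $\ell_j$ must still occur as an index. So we can choose $f_j$ with index $\ell_j$. This gives (1).

If $z=\sum a_jf_j$ with $0\le a_j<\ell_j$, then $D=\rho(\omega)\le\rho(z)+D-\sum a_j$. Hence $\rho(z)=\sum a_j$. It follows that every nonzero $h_i$ is one of the $f_j$, and that
$$\ell_jf_j=\sum_{i<j}a_{ji}f_i,\qquad 0\le a_{ji}<\ell_i,\qquad\sum_ia_{ji}\le\ell_j.\tag{5}$$

We show by induction on $j$ that $\ell_j\mid a_{ji}$. By (4), $|\ell_jH_{j-1}|\ge|\ell_jH|$, so $\ell_jf_j\in\ell_jH_{j-1}$. The relations among $f_1,\dots,f_{j-1}$ are generated by the earlier relations (5), whose coefficients are divisible by $\ell_j$. Thus $\ell_j\mid a_{ji}$. Assertions (2) and (3) now follow from (5). ∎

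## 3. A criterion valid for all groups

Put $B(\theta)=\{\theta\}-\frac12$ for $\theta\notin\mathbb Z$, and $B(\theta)=0$ for $\theta\in\mathbb Z$. Let $C$ be a finite abelian group, let $X=\operatorname{Hom}(C,\mathbb Q/\mathbb Z)$, and let $\varphi\in X$ have prime order $p$. Call a tuple $(\chi_i)$ in $X$ **$\varphi$-balanced** if, whenever $\varphi(x)\ne0$,
$$\chi_i(x)\ne0\ \text{ for all }i\qquad\text{and}\qquad\sum_iB(\chi_i(x))=0.$$
The first condition is equivalent to $\varphi\in\langle\chi_i\rangle$ for all $i$.

Given $V$, put
$$K=L\cap N\mathbb Z^k,\qquad C=L/K,\qquad \chi_i(x)=x_i/N\bmod1.$$
The *tuple of $V$* is $(\chi_1,\dots,\chi_k)$, with $\chi_0=-\sum\chi_i$ appended when $r$ is even.

We apply Lemma 2.3 to $H=N\widehat G$ and $h_i=Ng_i$. Here $t\le r/2$, $\ell_j=n_j/N$ for $j\le t$, and $ND=\sigma-sN$. Put
$$\kappa(x)=\sum_i\lfloor x_i/N\rfloor h_i.$$

**Proposition 3.1.** *$V$ is long if and only if $k=r+1$ and there is $\varphi\in X$ of prime order $p$ such that*

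- **(a)** *the tuple of $V$ is $\varphi$-balanced;*
- **(b)** *$\rho(\kappa(x))=D$ whenever $\varphi(x)\ne0$.*

*In that case $L$ is essential and $p\mid n_r$.*

*Proof.* Put $c(x)=\sum_{i=1}^k\{x_i/N\}$. The least length of a nonnegative vector in $x+K$ is
$$N\big(c(x)+\rho(\kappa(x))\big).\tag{6}$$

Let $V$ be long and $d=\gamma(V)$. By Lemma 2.3, $K$ is generated by nonnegative vectors of length at most $N(D+1)=\sigma-(s-1)N<d$. So some $\varphi\in X$ of prime order vanishes on all nonnegative vectors of $L$ of length less than $d$. If $\varphi(x)\ne0$, then (6) gives
$$c(x)\ge s+\frac{d-\sigma}N+D-\rho(\kappa(x)).$$
The same inequality holds for $-x$, whereas
$$c(x)+c(-x)=\#\{1\le i\le k:\chi_i(x)\ne0\}\le k\le r+1.$$

If $r+1=2s$, all these inequalities are equalities. This gives $k=r+1$, conditions (a) and (b), and $d=\sigma$.

If $r=2s$, then $c(\pm x)>s$. Hence $k=2s+1$, all of $\chi_1(x),\dots,\chi_k(x)$ are nonzero, and $s<c(x)<s+1$. This forces (b). Also $\{\chi_0(x)\}=s+1-c(x)$, which gives (a).

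Conversely, assume $k=r+1$, (a) and (b). For $\varphi(x)\ne0$, the number (6) equals $\sigma$ if $r$ is odd. If $r$ is even, it equals
$$\sigma+N\{|x|/N\}>\sigma.\tag{7}$$
So $V$ is long. By (a), $\ker\varphi$ contains all faces, and Lemma 2.1 gives the last assertion. ∎

**Proof of Theorem 1.** The dimension and the value for odd $r$ were obtained above.

Let $r$ be even, and take $\varphi$ as in the first part of the preceding proof. The character $\chi_0$ has order $N/e$, and $\varphi$ is a nonzero multiple of it. Hence $p\mid N/e$, and $\varphi(x)\ne0$ whenever $|x|\equiv e\pmod N$. Such $x\in L$ exist, so the minimum of (7) is $\sigma+e$. By the choice of $\varphi$, this minimum equals $d$.

Every nonnegative vector of $L$ of length $\sigma+e$ lies outside $\ker\varphi$, so it is a separating atom. All lengths are multiples of $e$, so none lies strictly between $\sigma$ and $\sigma+e$.

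For existence, let $p\mid n_r$ and $pe\mid N$. Define $L\subset\mathbb Z^{r+1}$ by (2), by $x_{2j-1}\equiv x_1\pmod p$ for $2\le j\le s$, and, for even $r$, by $x_{r+1}\equiv ex_1\pmod{pe}$. These congruences embed $\mathbb Z^{r+1}/L$ in $G$.

A nonnegative $x\in L$ with $p\nmid x_1$ has length at least $\sigma$ for odd $r$, and at least $\sigma+e$ for even $r$. The bound is attained by $(1,n_1-1,\dots,1,n_s-1)$, with $e$ appended for even $r$. So the representation is long, and for even $r$ the gcd formula gives $\gamma=\sigma+e$. ∎

## 4. Balanced tuples

For a tuple $(\chi_i)$ in $X$, put
$$\mu(\chi)=\#\{i:\chi_i=\chi\}-\#\{i:\chi_i=-\chi\}.$$
For a function $f$ on $X$, put $(T_mf)(\chi)=\sum_{m\eta=\chi}f(\eta)$. Then $T_mT_{m'}=T_{mm'}$, and $T_m$ does not increase the $\ell^1$-norm. So we may define the odd function
$$W=(1-T_p/p)^{-1}\mu=\sum_{j\ge0}p^{-j}T_p^{\,j}\mu.$$

**Lemma 4.1.** *Suppose $\varphi\in\langle\chi_i\rangle$ for all $i$. The tuple is $\varphi$-balanced if and only if $W$ is invariant under translation by $\varphi$.*

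*Proof.* Let $E=\exp X$, and work in the space of odd complex functions on $X$. There $T_m$ depends only on $m\bmod E$, and $T_{-m}=-T_m$. So the series
$$A=\sum_{m\ge1}\frac{T_m}m,\qquad A'=\sum_{m\ge 1,\ p\nmid m}\frac{T_m}m=A(1-T_p/p)$$
converge, and $A\mu=A'W$.

The expansion $B(\theta)=-\sum_{m\ge1}\sin(2\pi m\theta)/(\pi m)$ shows that $x\mapsto\sum_iB(\chi_i(x))$ is a nonzero constant times the Fourier transform of $A\mu$. It vanishes outside $\ker\varphi$ exactly when $A'W$ is $\varphi$-invariant. Each $T_m$ with $p\nmid m$ preserves the subspace of $\varphi$-invariant functions. It therefore suffices to show that $A'$ is invertible.

Triangularize the commuting operators $T_m$ simultaneously. A diagonal entry $\psi(m)$ is completely multiplicative and $E$-periodic, with $\psi(1)=1$ and $\psi(-1)=-1$. The corresponding diagonal entry of $A'$ is $\sum_{p\nmid m}\psi(m)/m$. Multiplying it by $1-\psi(q)/q$ for each prime $q\ne p$ dividing $E$ gives
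$$\sum_{\gcd(m,E)=1}\psi(m)/m.$$
This is the value at $1$ of the $L$-function of an odd Dirichlet character, so it is nonzero. ∎

Call a tuple *paired* if it splits into pairs $(\chi,-\chi)$. The *level* of an element is the $p$-adic valuation of its order.

**Lemma 4.2.** *Let $p$ be odd. A $\varphi$-balanced tuple with fewer than $p$ entries is paired, unless it has exactly $p-1$ entries and $\gcd(p-1,|X|)>1$.*

*Proof.* Suppose the tuple is not paired. No entry equals its negative, so $\mu\ne0$. Let $v\ge1$ be the largest level in the support of $\mu$. Then $W=\mu$ on level $v$. Choose $\chi$ of level $v$ with $\mu(\chi)>0$.

If $v\ge2$, all $p$ elements of $\chi+\langle\varphi\rangle$ have level $v$. By Lemma 4.1 they are all entries of the tuple, a contradiction.

So $v=1$, and $W$ is supported on $P\oplus\langle\varphi\rangle$, where $P$ is the subgroup of elements of level $0$. For $\eta\in P$, the identity $\mu=W-T_pW/p$ and Lemma 4.1 give
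$$0=\mu(p\eta)=W(p\eta)-W(\eta).$$
Write $\chi=\eta+a\varphi$ with $\eta\in P$. Then $W(p\eta)=W(\eta)>0$, so $\eta\neq0$. All the elements $\eta+b\varphi$ and $p\eta+b\varphi$ with $1\le b<p$ are entries. Hence $p\eta=\eta$, and there are exactly $p-1$ entries. The order of $\eta$ divides both $p-1$ and $|X|$. ∎

When $C$ is cyclic, evaluation at a generator embeds $X$ in $\mathbb Q/\mathbb Z$. Accordingly, call a tuple $(\alpha_i)$ in $\mathbb Q/\mathbb Z$ **$p$-balanced** if $p$ divides the order of each $\alpha_i$ and $\sum B(m\alpha_i)=0$ for all $m$ prime to $p$.

**Lemma 4.3.** *A tuple in $\mathbb Q/\mathbb Z$ whose entries have orders divisible by $p$ is $p$-balanced if and only if (3) holds for some odd, finitely supported, integer-valued $w$.*

*Proof.* Apply Lemma 4.1 in a sufficiently large finite subgroup of $\mathbb Q/\mathbb Z$. The function $W$ is $1/p$-invariant exactly when $W(\theta)=w(p\theta)$ for some odd, finitely supported $w$. A function of this form satisfies $T_pW=pw$. So the equation $\mu=W-T_pW/p$, which determines $W$, becomes (3).

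Such a $w$ is automatically integer-valued. To see this, represent $\theta$ in $(0,1]$ and sum (3) over $\theta/p,\theta/p^2,\dots$. ∎

**Lemma 4.4.** *A $p$-balanced quadruple is either paired or, up to reordering, is $m/n$ times a quadruple in the table with that $p$, where $\gcd(m,n)=1$. Conversely, each quadruple in the table, divided by $n$, is $p$-balanced.*

*Proof.* If $\mu=0$, the quadruple is paired, since the number of entries equal to $1/2$ is then even. Assume $\mu\ne0$, and take $w$ as in (3).

Form the graph on $\mathbb Q/\mathbb Z$ with an edge from each $\theta$ to its *parent* $p\theta$. Every vertex has $p$ children. The vertices of level $0$ are exactly those lying on cycles. Since $\mu$ vanishes on them, $w$ is constant on each cycle.

Let $\partial S$ be the number of edges with exactly one end in $S$. As $w$ is odd,
$$2\sum_{j\ge1}\partial\{w\ge j\}=\sum_\theta|\mu(\theta)|\le8.\tag{8}$$
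Counting degrees shows that a connected component of $\{w\ge j\}$ is one of the following:

- a tree with $b\ge1$ vertices, with boundary $(p-1)b+2$;
- a cycle of length $c$ with $b\ge0$ further vertices, with boundary $(p-1)(b+c)$.

Such a cycle is disjoint from its negative, so $c\ge3$ for $p=2$ and $c\ge2$ for $p=3$. Every component therefore has boundary at least $3$. By (8), $w=1_S-1_{-S}$, where $S=\{w>0\}$ is connected and $\partial S\in\{3,4\}$.

List the children of vertices of $S$ that lie outside $S$. If $S$ is a tree, add the negative of its top vertex. This list has $\partial S$ entries and has the same function $\mu$ as our quadruple. By (8), the positive part of $\mu$ has mass $\partial S$. So the list is exactly that positive part, and it is contained in the quadruple. If $\partial S=3$, the fourth entry equals its own negative, so it is $1/2$.

For trees, the possibilities are $(p,b)=(2,1),(2,2),(3,1)$. They correspond to $S=\{2\theta\}$, $\{2\theta,4\theta\}$, $\{3\theta\}$, where the order $n$ of $\theta$ is divisible by $4,8,9$ respectively. These give the first three rows of the table.

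For cycles, the elements are killed by $p^c-1$. After discarding cycles equal to their negatives, the possibilities up to multiplication by a unit are:

| $(p,c,b)$ | $S$ |
|---|---|
| $(2,3,0)$ | $\{1/7,\,2/7,\,4/7\}$ |
| $(2,3,1)$ | $\{1/7,\,2/7,\,4/7,\,1/14\}$ |
| $(2,4,0)$ | $\{1/15,\,2/15,\,4/15,\,8/15\}$ |
| $(3,2,0)$ | $\{1/8,\,3/8\}$ |
| $(5,1,0)$ | $\{1/4\}$ |

These give the last five rows, in order. Conversely, in all eight cases $w=1_S-1_{-S}$ satisfies (3). ∎

## 5. Proofs of Theorems 2–4

**Proof of Theorem 4.** The form of $L$ follows from the Smith normal form. Here $D=0$, so condition (b) is automatic, and $C$ is generated by $a$. Apply Proposition 3.1 and Lemma 4.3. ∎

For the other groups we must also analyse condition (b).

**Lemma 5.1.** *Assume (H2), and let $V$ be long, with $\varphi$ as in Proposition 3.1. Then $H=\bigoplus_{j\le t}\langle f_j\rangle$ with $\operatorname{ord}f_j=\ell_j$. After renumbering, $h_{2j-1}=h_{2j}=f_j$ for $j\le t$, and the other $h_i$ are zero. Whenever $\varphi(x)\ne0$,*
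$$\lfloor x_{2j-1}/N\rfloor+\lfloor x_{2j}/N\rfloor\equiv-1\pmod{\ell_j}\qquad(j\le t).\tag{9}$$

*Proof.* We may assume $t\ge1$. By (b) and Lemma 2.3, $\kappa(x)=\kappa(-x)=\omega$ whenever $\varphi(x)\neq0$. By (a), $\kappa(x)+\kappa(-x)=-\sum h_i$. If $f_j$ occurs $k_j$ times among the $h_i$, it follows that
$$\sum_j(k_j-2+2\ell_j)f_j=0.$$
By Lemma 2.3(3), $\ell_t\mid k_j-2$. But $-1\le k_j-2\le r-1$, and $\ell_t=n_t/n_{t+1}\ge r$. So every $k_j=2$, and $\sum2\ell_jf_j=0$.

Substitute Lemma 2.3(2) into this relation. By (H2), the resulting coefficient of $f_i$ lies between $0$ and $2(t-1)\ell_i/r<\ell_i$. By uniqueness of expansions, all these coefficients vanish. Thus $\ell_jf_j=0$ for every $j$, and the sum is direct. The equation $\kappa(x)=\omega$ is now (9). ∎

**Lemma 5.2.** *Let $\ell\ge2$, and let $\alpha,\beta\in\mathbb Q$ have reduced denominators divisible by the prime $p$. Suppose $\lfloor m\alpha\rfloor\equiv\lfloor m\beta\rfloor\pmod\ell$ for all $m$ prime to $p$. Then either $\alpha-\beta\in\ell\mathbb Z$, or $p=\ell=2$ and $\alpha+\beta\in\mathbb Z$.*

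*Proof.* Put $q=2$ for odd $p$, and $q=3$ for $p=2$. The base-$q$ digits $\lfloor q^{j+1}\alpha\rfloor-q\lfloor q^j\alpha\rfloor$ agree modulo $\ell$ with those of $\beta$. If $\ell\ge q$, they are equal, so $\alpha-\beta\in\mathbb Z$. Taking $m=1$ gives $\alpha-\beta\in\ell\mathbb Z$.

It remains to treat $p=\ell=2$. For $\theta\notin\mathbb Z$ we have
$$B\big(\tfrac{\theta+1}2\big)-B\big(\tfrac\theta2\big)=\tfrac12(-1)^{\lfloor\theta\rfloor}.$$
So $\big(\frac{\alpha+1}2,-\frac\alpha2,\frac\beta2,\frac{1-\beta}2\big)$ is $2$-balanced. Its levels have the form $(v,v,v',v')$ with $v,v'\ge2$. No row of the table with $p=2$ has this form, so the quadruple is paired. The partner of $-\alpha/2$ is $\beta/2$ or $(1-\beta)/2$, which gives the two alternatives. ∎

If $\varphi(x)\ne0$, then (9), applied to the multiples $mx$ with $p\nmid m$, is the hypothesis of Lemma 5.2 for
$$\alpha=x_{2j-1}/N,\qquad\beta=-x_{2j}/N,\qquad \ell=\ell_j.\tag{10}$$

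**Proof of Theorem 3.** Let $V$ be standard. By Lemma 2.1, the faces do not generate $L$. So every generating set of nonnegative vectors contains a vector with all coordinates positive. By (2), this vector has length at least $\sigma$, and more than $\sigma$ for even $r$. Thus $V$ is long.

Now assume (H1) and (H2), and let $V$ be long. By Proposition 3.1 and Lemma 2.1, $G_V/R_V$ has rank $r$ and $p\mid n_r$. So $p>r+1$, and $p$ is odd.

Lemma 5.2 and (10) give $n_j\mid x_{2j-1}+x_{2j}$ for $j\le t$ whenever $\varphi(x)\ne0$. These $x$ generate $L$, so (2) holds for $j\le t$.

The tuple of $V$ has an even number $k'\le r+2$ of entries, so $k'<p$. Suppose $k'=p-1$. Then $p\le r+3$, so the first alternative of (H1) holds. All prime factors of $k'$ are at most $r+1$, and $N$ kills $X$, so $\gcd(p-1,|X|)=1$. In every case, therefore, Lemma 4.2 shows that the tuple is paired.

Remove the opposite pairs $(\chi_{2j-1},\chi_{2j})$ with $j\le t$. The remaining entries are still paired. Number these pairs consecutively, taking $\chi_{r+1}$ to be the partner of $\chi_0$ when $r$ is even. Since $n_j=N$ for $t<j\le s$, this gives the rest of (2).

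For sharpness we use Theorem 4. For odd $p\le r+1$, take $n=p^2$ and the entries
$$1/p^2+j/p\quad(0\le j<p),\qquad -1/p.$$
They satisfy (3) with $w=1_{\{1/p\}}-1_{\{-1/p\}}$. For $p=2$, take $n=8$ and $(1,5,6,4)/8$. Pad with pairs $\pm1/p$ to the required length, and for even $r$ let $\alpha_0$ be an entry of order $p$. By Theorem 1, the resulting representation attains $\beta_{\rm sep}(C_n^r)$. Its tuple is not paired, whereas the tuple of a standard representation is. ∎

**Proof of Theorem 2.** Here $N=n$, and (H2) holds automatically.

*Necessity.* Let $V$ be faithful and long. After renumbering, $K=\Lambda$: this is clear for $\ell=1$, and follows from Lemma 5.1 otherwise. Since $\mathbb Z^3/(L+n\mathbb Z^3)\cong C_n^2$, the group $C$ is cyclic of order $n$. Let $a\in L$ generate it. Then $\varphi(a)\neq0$, and $(-|a|,a_1,a_2,a_3)/n$ is $p$-balanced.

If $\ell=1$ and this quadruple is not paired, Lemma 4.4 gives (E), after multiplying $a$ by a unit modulo $n$. If $\ell=1$ and it is paired, renumber so that $n\mid a_1+a_2$. If $\ell\ge2$, apply Lemma 5.2 to (10). Two cases remain.

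*Case 1: $\ell n\mid a_1+a_2$.* Multiply $a$ by a unit and reduce modulo $\Lambda$ to obtain $a=(u,-u,e)$ with $e\mid n$. Since $a$ has order $n$ modulo $n\mathbb Z^3$, we have $\gcd(u,e)=1$. Given this, some prime divides the orders of both $u/n$ and $e/n$ if and only if $n\nmid ue$. This is (S).

*Case 2: $\ell=p=2$, $a_1\equiv a_2\pmod n$ and $2n\nmid a_1+a_2$.* Put $\theta=a_1/n\bmod1$. If $\theta=1/2$, then (9) gives $2n\mid a_1+a_2$. So $\theta\ne1/2$. No row of the table has a repeated entry other than $n/2$, so the quadruple is $(-\theta,\theta,\theta,-\theta)$. Thus $\theta$ has order $n$, and $n\ge4$ is even. Normalize $\theta=1/n$. Then (9) gives $a\equiv(1,1-n,-1)\pmod\Lambda$. This is (T).

*Sufficiency.* For each listed $a$, we have $na\in\Lambda$, and $a$ has order $n$ modulo $n\mathbb Z^3$. So $K=\Lambda$. The group $Q=\mathbb Z^3/L$ satisfies $Q/nQ\cong C_n^2$ and $nQ\cong C_\ell$, whence $Q\cong G$. Moreover, $h_1=h_2$ has order $\ell$ and $h_3=0$.

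Condition (a) holds by pairing in cases (S) and (T), and by Lemma 4.4 in case (E). Condition (b) says that
$$\lfloor ma_1/n\rfloor+\lfloor ma_2/n\rfloor\equiv-1\pmod\ell\qquad(p\nmid m).$$
This is vacuous in case (E). The left side is $-1$ in case (S). In case (T), where $p=2$, it is $2\lfloor m/n\rfloor-m$, which is odd. So $V$ is long, and Theorem 1 gives $\gamma(V)$. ∎

**Proof of the Corollary.** The three elements generate a subgroup of rank two, because $L$ is essential. By Theorem 1, a proper subgroup of rank two has a smaller separating Noether number. So the elements generate $G$.

It remains to select the cases of Theorem 2 with $\gcd(n,|a|)=n/p_0$. In (S) this means $e=n/p_0$, and the conditions on $u$ become $\gcd(u,n)=1$. In (T) the gcd is $1<n/2$. In (E) the deleted entry must have order $p_0$ modulo $n$. Inspection of the table gives cases 2–4; the second row contributes only for $n=8$, where it coincides with the first. The last assertion is part of Theorem 1. ∎

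## 6. Proof of Theorem 5

Write $\|x\|=\sum|x_i|$.

**Lower bound.** Regard a complex representation as a real one. Its complex-valued invariants are spanned by the monomials $y^x\bar y^{x'}$ with $x-x'\in L$. For a character of order $n_1$, the invariants of degree less than $n_1$ are polynomials in $y\bar y$. So $\beta^{\mathbb R}_{\rm sep}(G)\ge n_1$.

Suppose $n_j/n_{j+1}$ is even. Let $L\subset\mathbb Z^{j+1}$ have basis
$$n_1\mathbf e_1,\ \dots,\ n_j\mathbf e_j,\qquad a=(n_1/2,\dots,n_j/2,n_{j+1}).$$
The vectors $\mathbf e_1,\dots,\mathbf e_j,a/n_{j+1}$ form a basis of $\mathbb Z^{j+1}$, so $\mathbb Z^{j+1}/L$ embeds in $\widehat G$. An invariant monomial separates $(1,\dots,1)$ from $(1,\dots,1,e^{\pi i/n_{j+1}})$ exactly when $a$ has an odd coefficient in $x-x'$. Its degree is then at least $\|x-x'\|\ge\|a\|$. This proves $\beta^{\mathbb R}_{\rm sep}(G)\ge b(G)$.

**Upper bound.** Let $v,v'$ lie in different orbits of a real representation. Choose a minimal witness $y_1,\dots,y_k$ in the complexification, as in Section 2. It suffices to find a complex-valued invariant separating the points, since its real or imaginary part then separates them. If $k=1$, degree $n_1$ suffices. So assume $2\le k\le r+1$, with $L$ essential.

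Number the weights so that $\delta=\delta_k$ is the least of the $\delta_i$. Let $d_1,\dots,d_k$ be the indices of $g_1,\dots,g_k$ in $\widehat G$, so $d_k=\delta$. For $i<k$, the number $d_i$ is the $i$-th coordinate of a vector in the $k$-th face. Lemma 2.1 therefore gives $d_i\ge2\delta_i\ge2\delta$.

There is $x\in L$ with $x_k=\delta$ and $|x_i|\le d_i/2$ for $i<k$. It generates $L$ modulo the $k$-th face, so $\tau(x)\ne1$. Since $|y_i(v)|=|y_i(v')|\neq0$, the invariant
$$\prod_{x_i\ge0}y_i^{x_i}\prod_{x_i<0}\bar y_i^{\,-x_i}$$
separates $v$ and $v'$. It has degree $\|x\|$, and Lemma 2.2 gives
$$2\|x\|\le\sum_{i<k}d_i+2\delta\le\sum_{i<k}n_i+2\delta.\tag{11}$$
We show that $2\|x\|\le n_1+\dots+n_k$ or $\|x\|\le b(G)$. As $k\le r+1$ and $n_{r+1}=1$, this proves the upper bound.

*Case 1: $d_1\cdots d_{k-1}$ is a proper divisor of $n_1\cdots n_{k-1}$.* Let $q$ be a prime dividing the quotient. Let $\nu_1\ge\dots\ge\nu_{k-1}$ and $\lambda_1\ge\dots\ge\lambda_{k-1}$ be the $q$-adic valuations of these $d_i$ and $n_i$.

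For each $j$ with $\nu_j=\nu_{k-1}$, the inequality $\sum_{i\le j}\nu_i\le\sum_{i\le j}\lambda_i$ is strict. Indeed, equality would give $\lambda_j\le\nu_j$, hence $\lambda_i\le\nu_i$ for all $i\ge j$. Then $\sum\lambda_i\le\sum\nu_i$, contrary to the choice of $q$.

So we may multiply one $d_i$ ($i<k$) of least valuation by $q$ and retain property (i) of Lemma 2.2 for $d_1,\dots,d_{k-1}$. This increases their sum by at least $2\delta$. Part (ii) of that lemma and (11) now give $2\|x\|\le\sum_{i<k}n_i$.

*Case 2: the two products are equal.* Then $\delta\mid n_k$ by Lemma 2.2(i). If $\delta\le n_k/2$, then (11) suffices.

If $\delta=n_k$, the $k$-generated group $\mathbb Z^k/L$ has order $n_1\cdots n_k$. Its invariant factors are therefore $n_1,\dots,n_k$, and $L\subset n_k\mathbb Z^k$. All terms in (11) are then multiples of $n_k$. If either inequality in (11) is strict, we get $2\|x\|\le n_1+\dots+n_k$. Otherwise the numbers $d_i=2|x_i|$ with $i<k$ are a permutation of $n_1,\dots,n_{k-1}$. So $n_{k-1}/n_k$ is even, and
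$$\|x\|=\tfrac12(n_1+\dots+n_{k-1})+n_k\le b(G).$$

Finally, $b(G)\ge\lceil(n_1+\dots+n_r)/2\rceil$ if $n_r$ is even (take $j=r$) or if $n_1\ge n_2+\dots+n_r$. The latter condition always holds in rank two, where evaluating $b(G)$ gives the stated formula. ∎

**What remains open.** For groups of rank at least three that are not of the form $C_n^r$ and fail (H1) or (H2), Proposition 3.1 and Lemma 4.1 give a necessary and sufficient criterion for long representations, but not an explicit list. Over $\mathbb R$, the two bounds of Theorem 5 need not coincide when $r\ge3$ and $n_r$ is odd.

## References

- [AS] N. Aoki, T. Shioda, *Generators of the Néron–Severi group of a Fermat surface*, Progr. Math. 35, Birkhäuser, 1983.
- [BGHR] B. Blum-Smith, T. Garcia, R. Hidalgo, C. Rodriguez, *Degree bounds for fields of rational invariants of $\mathbb Z/p\mathbb Z$ and other finite groups*, arXiv:2303.05626.
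- [D1] M. Domokos, *Degree bound for separating invariants of abelian groups*, Proc. Amer. Math. Soc. 145 (2017); arXiv:1602.06597.
- [D2] M. Domokos, *Separating polynomial invariants over non-closed fields of finite abelian groups*, arXiv:2506.22889.
- [H] J. Huang, *The separating Noether number of finite abelian groups*, arXiv:2603.23164.
- [KL] B. Klopsch, V. F. Lev, *Generating abelian groups by addition only*, Forum Math. 21 (2009); arXiv:0911.2966.
- [MS] D. R. Morrison, G. Stevens, *Terminal quotient singularities in dimensions three and four*, Proc. Amer. Math. Soc. 90 (1984).
- [S1] B. Schefler, *The separating Noether number of abelian groups of rank two*, arXiv:2403.13200.
- [S2] B. Schefler, *The separating Noether number of the direct sum of several copies of a cyclic group*, arXiv:2311.09903.
- [SZZ1] B. Schefler, K. Zhao, Q. Zhong, *On the separating Noether number of finite abelian groups*, arXiv:2503.01296.
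- [SZZ2] B. Schefler, K. Zhao, Q. Zhong, *On separating sets of polynomial invariants of finite abelian group actions*, arXiv:2509.16097.
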